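# Nearly long-range Fulde-Ferrell-Larkin-Ovchinnikov order in one-dimensional Bose-Fermi mixtures close to immiscibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically a chain of repulsive bosons and spin-imbalanced attractive fermions with equal tunneling rates. Near immiscibility, the Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) state of this model is known from numerics to produce kinks in the static structure factors and density modulations that decay as the inverse system size $1/L$. We show that the effect is qualitatively stronger for strong attraction, dense bosons and low polarization. There the nodes of the pair field crystallize, the kinks become divergent Bragg peaks, and the modulations decay only as $L^{-\Delta}$. With $r$ the distance from the immiscibility point, we obtain closed expressions for the density exponent, $\Delta\propto r^{3/2}$, and for the pair exponent, $\eta\propto r^{1/2}$. Without bosons, $\Delta=1$ and $\eta\ge1$ at low polarization. Both components of FFLO order can therefore be brought arbitrarily close to long-range order in a single chain.

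## I. Introduction

In a conventional superconductor, fermions of opposite spin form pairs that condense at rest. A spin imbalance frustrates this pairing. One way out is the FFLO state [1], in which the pair field oscillates with wave-vector $k_{FFLO}=k_{F\uparrow}-k_{F\downarrow}$ and the excess fermions occupy its nodes.

One-dimensional (1D) attractive Fermi gases have a ground state of this kind [2-5], and their phase diagram has been measured with cold atoms [6]. Quantum fluctuations, however, make the order weak. The correlations of the pair field and of the density wave at $Q=2k_{FFLO}$ decay as

$$
P^{pair}(x)\propto\frac{\cos(k_{FFLO}x)}{|x|^{\eta}},\qquad
\langle\delta n(x)\,\delta n(0)\rangle_Q\propto\frac{\cos Qx}{|x|^{2\Delta}} .\tag{1}
$$

In the weakly polarized Hubbard chain the nodes behave as free fermions, so that $\Delta=1$, while $\eta=1/2+1/K_+$ with $1\le K_+\le2$ [3]. The structure factor then has only a kink at $Q$, and the pair momentum distribution diverges at most logarithmically.

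Singh and Orso [7] found with the density matrix renormalization group that repulsive bosons make this order more visible when the mixture is close to phase separation. The modulation at $Q$ then appears in the densities of both species. Its amplitude still decays as $1/L$, the structure factors still have kinks, and the pair peak grows only slightly.

Several related results are known. Spinless fermions can undergo a Peierls instability when coupled to heavy bosons [8-10], and the classical Peierls-Fröhlich problem is exactly solvable [11]. The imbalanced Hubbard chain with nearest-neighbor interactions has been studied numerically [12]. Critical density fluctuations have been proposed as a source of $p$-wave pair order in 1D [13].

In this work we show that, in the model of Ref. [7], the approach to immiscibility can drive both exponents in Eq. (1) to zero. The bosons are neither heavy nor slow. They soften the liquid of pairs, whose density mode then becomes slow and strongly coupled to the excess fermions. The nodes freeze into a lattice, while the pairs remain superfluid. The derivation is a controlled asymptotic expansion combined with Luttinger liquid theory, rather than a mathematical proof about the lattice ground state.

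Section II defines the regime and the effective Hamiltonian. Section III gives the immiscibility line and the pair exponent at finite polarization. Section IV contains the main result, Eqs. (16) and (18). Sections V and VI treat finite size, temperature and attractive mixtures, and Section VII concludes. The Appendices contain the microscopic reduction and the classical ground state.

## II. Model and method

The Hamiltonian is

$$
\begin{aligned}
H={}&-t\sum_{j}\Big(\sum_{\alpha=\uparrow,\downarrow}c^\dagger_{j\alpha}c_{j+1\alpha}+b_j^\dagger b_{j+1}+\text{h.c.}\Big)-U\sum_j n_{j\uparrow}n_{j\downarrow}\\
&+\frac{U_b}{2}\sum_j n_{jb}(n_{jb}-1)+U_{bf}\sum_j n_{jb}\,n_j ,
\end{aligned}\tag{2}
$$

with $n_j=n_{j\uparrow}+n_{j\downarrow}$ and $U,U_b>0$. We write $n_b$ and $n$ for the boson and fermion fillings, and $p=(N_\uparrow-N_\downarrow)/L$. Then $k_{FFLO}=\pi p$ and $Q=2\pi p$. We set $\nu=1-n$ and assume $0<|\nu|<1$.

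We consider strong attraction, $J\equiv4t^2/U\ll t$, and a dense condensate, $n_b\to\infty$. The healing length $\xi$, defined by $\xi^2=t/(2U_bn_b)$, must satisfy $t/U\ll\xi\ll1$. For definiteness we take $\xi^2=t/U$. The two control parameters are

$$
r=2\Big(1-\frac{U_{bf}^2}{U_c^2}\Big),\qquad
\Lambda=\frac{4t\nu^2}{\pi^2U\,p\,r},\qquad\text{where } U_c=2U_b\sqrt{\frac{n_bt}{U}} .\tag{3}
$$

We will see that $r=0$ is the immiscibility point of the unpolarized mixture. For a weakly polarized mixture, $\Lambda=1$ is the point where a uniform state would demix.

In this regime the bosons follow the fermions (Appendix A). At long wavelengths,

$$
\delta n_b=-\frac{U_{bf}}{U_b}\,\delta n ,\tag{4}
$$

and they induce the interaction $-V\sum_j(n_j-1)(n_{j+1}-1)$, with $4V=(2-r)J$.

Each site is empty, holds a pair, or holds one excess fermion $u$. Following Ogata and Shiba [14], we remove the sites of the excess fermions and number the remaining ones by $i$. They carry a pseudospin, with $S^z_i=+1/2$ for a pair and $-1/2$ for an empty site. Appendix A gives

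$$
H_1=-t\sum_j(u_j^\dagger u_{j+1}+\text{h.c.})-J\sum_i\Pi_i\Big[\chi_i+\frac{T_i+T_i^\dagger}{2}\Big]-4V\sum_i\chi_iS_i^zS^z_{i+1}.\tag{5}
$$

Here:

- $\Pi_i=\frac14+S^x_iS^x_{i+1}+S^y_iS^y_{i+1}-S^z_iS^z_{i+1}$.
- $\chi_i$ equals 1 if pseudospins $i$ and $i+1$ are on adjacent sites, and 0 otherwise.
- $T_i$ moves an excess fermion across these two pseudospins when they are adjacent.

If $N_j$ counts the excess fermions to the left of site $j$, the pair operator is

$$
c^\dagger_{j\uparrow}c^\dagger_{j\downarrow}=(-1)^{N_j}\,(1-u_j^\dagger u_j)\,S^+_{j-N_j}.\tag{6}
$$

Every excess fermion is thus a node of the pair field.

## III. Stability of the FFLO state

We first let $J/t\to0$ at fixed $p$. The excess fermions then form a free Fermi sea, and Wick's theorem gives

$$
\langle\chi_i\rangle=1-p-\frac{\sin^2\pi p}{\pi^2(1-p)}\equiv A_p,\qquad
\Big\langle\chi_i+\frac{T_i+T_i^\dagger}{2}\Big\rangle=1-p+\frac{\sin2\pi p}{2\pi}\equiv D_p .
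$$

The second expression reproduces the known exchange constant of the strongly coupled Hubbard chain [14]. Up to a constant, the pseudospins form an XXZ chain,

$$
H_s=-JD_p\sum_i\big[S^x_iS^x_{i+1}+S^y_iS^y_{i+1}+(1-r_p)S^z_iS^z_{i+1}\big],\qquad r_p=2-(2-r)\frac{A_p}{D_p}.\tag{7}
$$

For $0<r_p\le2$ this chain is a Luttinger liquid with $\langle S^+_iS^-_0\rangle\propto|i|^{-1/2K}$. For $r_p<0$ it is an Ising ferromagnet, which at fixed particle number means phase separation [15]. The immiscibility line is therefore $U_{bf}^2=U_c^2D_p/A_p$.

For free fermions, the string in Eq. (6) has correlations $\cos(\pi px)|x|^{-1/2}$. Hence

$$
\eta=\frac12+\frac1{2K}.\tag{8}
$$

One has $K>1$ for $r_p<1$, and $K\to\infty$ as $r_p\to0$. The bosons thus make the FFLO pair peak diverge as a power law at any polarization in this limit. The nodes remain fluid, however, so that $\Delta=1$ and $\eta>1/2$. We now remove both limitations.

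## IV. Crystalline FFLO order near phase separation

We take $t/U\to0$ at fixed $r$ and $\Lambda$, so that $p\propto t/U$, and afterwards let $r\to0$. This order of limits lies within the window $\sqrt{t/U}\ll r\ll1$, where $p\ll r$ and $r_p\simeq r$.

Let $\sigma=\langle S^z\rangle=-\nu/2$. Near the isotropic point, the chain (7) has energy per site $-J/4+Jr\sigma^2$ and phase stiffness $J(1/4-\sigma^2)$. Its inverse compressibility, sound velocity and Luttinger parameter are then

$$
\kappa=2Jr,\qquad c=J\sqrt{\frac{r(1-\nu^2)}2},\qquad K=\frac{\pi c}{\kappa},\tag{9}
$$

with relative corrections $O(\sqrt r)$. At $\nu=0$ this agrees with the Bethe ansatz result $K=\pi/[2\arccos(1-r)]$ [15].

Consider an excess fermion of momentum $k$ on bond $i$. It sets $\chi_i=0$ and activates $T_i$, so by Eq. (5) it adds the energy

$$
J(1-\cos2k)\,\Pi_i+4V S^z_iS^z_{i+1}.
$$

The first term vanishes as $k\to0$. The second equals $2J\sigma^2$ near the isotropic point. It therefore couples the fermion to a slow variation $\delta\sigma$ with strength $g=4J\sigma=-2J\nu$.

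We write $\delta\sigma=-(g/\kappa)\,\delta\rho$ and $\rho=\partial_xY$, choosing the mean of $\rho$ to be $p$. The Lagrangian density becomes

$$
\mathcal L=i\psi^\dagger\dot\psi-t|\partial_x\psi|^2+\lambda\rho\,\psi^\dagger\psi+\frac\lambda2\Big(\frac{\dot Y^2}{c^2}-\rho^2\Big),\qquad\lambda=\frac{g^2}{\kappa}=\frac{2J\nu^2}{r},\tag{10}
$$

where $\psi$ describes the excess fermions. The omitted terms vanish as $t/U\to0$ (Appendix A).

Equation (10) has two dimensionless parameters. The first is $\lambda$ times the compressibility $1/(2\pi^2tp)$ of the excess fermions. This is the $\Lambda$ of Eq. (3), so a uniform state would indeed demix at $\Lambda=1$. The second is

$$
\epsilon=\frac c\lambda=\frac{\sqrt{1-\nu^2}}{2\sqrt2\,\nu^2}\;r^{3/2}.\tag{11}
$$

If lengths are measured in units of $1/p$ and times in units of $1/(cp)$, the action of $Y$ is proportional to $1/\epsilon$. Moreover $cQ/E_F=4\pi\Lambda\epsilon$, where $E_F=\pi^2tp^2$. As $r\to0$ at fixed $\Lambda$, the field $Y$ therefore becomes classical and the fermions follow it adiabatically. Immiscibility itself supplies the small parameter.

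### A. Density profiles

At leading order in $\epsilon$, the ground state minimizes $\lambda\langle\rho^2\rangle/2$ plus the energy of free fermions in the potential $-\lambda\rho$. This is the Peierls-Fröhlich problem. Its solution is the one-gap Lamé potential with one fermion per period [11], as verified in Appendix B.

The spin density $m=n_\uparrow-n_\downarrow$ equals $\rho$ and reads

$$
m(x)=p\Big[1+2\sum_{l\ge1}a_l\cos lQ(x-x_0)\Big],\qquad a_l=\frac{2l/\Lambda}{\sinh(2l/\Lambda)}.\tag{12}
$$

The contrast $2a_1$ is $0.01$ at $\Lambda=1/4$, $0.29$ at $\Lambda=1/2$ and $1.10$ at $\Lambda=1$. It thus sets in abruptly as the demixing point is approached.

Using $\delta n=2\delta\sigma$ and Eq. (4), the other two profiles are amplified copies of the spin density:

$$
\delta n=\frac{2\nu}{r}\,\delta m,\qquad\delta n_b=-\frac{U_{bf}}{U_b}\,\frac{2\nu}{r}\,\delta m .\tag{13}
$$

These ratios follow from the equation of motion of $Y$ at zero frequency, so they do not rely on the classical approximation.

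Two functions of $\Lambda$ describe the inertia and the rigidity of the crystal:

$$
W=2\sum_{l\ge1}a_l^2,\qquad B=(\pi^2\Lambda)^3\sum_{l\ge1}l^2d_l\,e^{-\pi^2\Lambda l},\tag{14}
$$

where $d_l$ is the sum of the divisors of $l$. The variance of $\rho$ is $p^2W$. Appendix B shows that the minimal energy density $F(p)$ obeys $F''(p)=\lambda B$.

For small $\Lambda$ one recovers the uniform result $B\simeq1/\Lambda-1$, which would vanish at $\Lambda=1$. The full series is positive term by term. The mixture therefore crystallizes at this point instead of demixing.

### B. Static structure factors

The crystal slides at no energy cost, so we must include its long-wavelength fluctuations. Let $X=-p\,x_0$ vary slowly, so that $\partial_xX$ is the change in the mean density of nodes. From now on $Y$ denotes the slow fluctuation of the original field, so that $\partial_xY$ is the change in the cell average $\bar\rho$.

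At given $\bar\rho$ and $p$, the energy density is $F(p)+\lambda(\bar\rho-p)^2/2$. When the pattern moves, its periodic part adds $-(\rho-\bar\rho)\dot x_0$ to $\dot Y$. The cell average of the square of this term is $W\dot X^2$, which is the Fröhlich mass of a sliding density wave [16]. Hence

$$
\mathcal L_{\rm slow}=\frac\lambda2\Big[\frac{W\dot X^2+\dot Y^2}{c^2}-(\partial_xY-\partial_xX)^2-B\,(\partial_xX)^2\Big].\tag{15}
$$

This is the two-mode hydrodynamics of a 1D supersolid [17], with all coefficients known. The bare mass of the fermions only adds $\pi^2\Lambda\epsilon^2$ to $W$.

For the vector $Z=(X,Y)$, define

$$
M=\frac{\lambda}{c^2}\begin{pmatrix}W&0\\0&1\end{pmatrix},\qquad
C=c^2\begin{pmatrix}(1+B)/W&-1/\sqrt W\\-1/\sqrt W&1\end{pmatrix}.
$$

The eigenvalues of $C$ are the squared sound velocities. Quantizing the two modes gives

$$
\big\langle[Z(x)-Z(0)][Z(x)-Z(0)]^T\big\rangle=\frac{G}{\pi}\ln|px|,\qquad G=M^{-1/2}C^{-1/2}M^{-1/2}.
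$$

For a positive $2\times2$ matrix,

$$
C^{1/2}=\frac{C+\sqrt{\det C}}{\sqrt{{\rm tr}\,C+2\sqrt{\det C}}}.
$$

Here $\det C=c^4B/W$ and ${\rm tr}\,C+2\sqrt{\det C}=c^2(1+y^2)/W$, with $y=\sqrt W+\sqrt B$. Setting $h=y/\sqrt{1+y^2}$, we obtain

$$
G_{XX}=\frac{\epsilon\,h}{\sqrt{WB}},\qquad(G^{-1})_{YY}=\frac h\epsilon .
$$

The first density harmonic is proportional to $e^{2\pi iX}$, whose scaling dimension is $\pi G_{XX}$. Therefore

$$
\boxed{\;\Delta=\frac{\pi}{2\sqrt2}\,\frac{h}{\sqrt{WB}}\,\frac{\sqrt{1-\nu^2}}{\nu^2}\;r^{3/2}\,\big[1+O(\sqrt r)\big]\;}\tag{16}
$$

As a check, remove the crystal by setting $W=\pi^2\Lambda\epsilon^2$ and $B=1/\Lambda-1$, with $\Lambda<1$. The same algebra then gives $\Delta\to1$, the free-fermion value.

The spin correlation at large distance is $2p^2a_1^2\cos(Qx)\,|px|^{-2\Delta}$. For small $\Delta$, its Fourier transform gives the structure factor per site near $k=Q$:

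$$
S_m^f(k)\simeq2\pi\Delta\,p\,a_1^2\,\Big|\frac{k-Q}{p}\Big|^{2\Delta-1}.\tag{17}
$$

By Eq. (13), the singular parts of the other two structure factors are

$$
S_n^f=\Big(\frac{2\nu}{r}\Big)^2S_m^f,\qquad S^b=\Big(\frac{U_{bf}}{U_b}\Big)^2S_n^f .
$$

All three diverge at $2k_{FFLO}$, in the infinite chain. The weight of the peak, $\int dk\,S_m^f/2\pi\simeq p^2a_1^2$, stays a finite fraction of $p^2$ as $r\to0$. The peak thus tends to a true Bragg peak.

Lattice umklapp terms do not alter this result. Those involving only $X$ have order at least $1/p$ and dimension at least $\Delta/p^2$. Those involving the pair density have dimension at least of order $r^{-1/2}$. All are irrelevant in our limit.

### C. Pair momentum distribution

Each cell of the crystal holds one excess fermion, so the string in Eq. (6) changes sign from one cell to the next. Its leading harmonic is $\cos(\pi px+\pi X)$, and it contributes $\Delta/2$ to $\eta$.

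The phase of $S^+$ is conjugate to $\delta\sigma=-(g/\kappa)\partial_xY$. It contributes

$$
\frac{\kappa^2}{g^2}\,\frac{(G^{-1})_{YY}}{2\pi}=\frac{h\kappa}{2\pi c}=\frac h{2K}.
$$

Time reversal excludes equal-time cross correlations between this phase and $X$. Adding the two contributions,

$$
\boxed{\;\eta=\frac h{2K}+\frac\Delta2=\frac h\pi\sqrt{\frac{2r}{1-\nu^2}}\;\big[1+O(\sqrt r)\big]\;}\tag{18}
$$

The term $1/2$ of Eq. (8) has disappeared. The pair momentum distribution behaves as $n_k^{pair}\propto|k\mp k_{FFLO}|^{\eta-1}$, approaching the strongest possible power law.

At the nominal demixing point $\Lambda=1$, the first few terms of Eq. (14) give $W=0.653$, $B=0.0498$ and $h=0.718$. Thus

$$
\Delta\simeq4.42\,\frac{\sqrt{1-\nu^2}}{\nu^2}\,r^{3/2},\qquad\eta\simeq0.323\,\sqrt{\frac{r}{1-\nu^2}} .\tag{19}
$$

These results hold at fixed $\Lambda$. They are not uniform as $\Lambda\to0$, where the Peierls gap becomes exponentially small, or as $\Lambda\to\infty$, where $B$ does.

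## V. Effect of finite size and temperature

Hard walls pin $X$ at the ends of the chain. For $pL\gg1$, the modulation of the spin density at the center then has amplitude

$$
\mathcal A\simeq2p\,a_1\,(pL)^{-\Delta}.\tag{20}
$$

The fermion and boson amplitudes follow from Eq. (13). Equation (20) replaces the $1/L$ decay of Ref. [7]. The profile (12) is essentially undamped as long as $\ln(pL)\ll1/\Delta$.

At a small temperature $T$, Eq. (15) gives $\langle[X(x)-X(0)]^2\rangle=T|x|/(\lambda B)$ at large distance. The crystal is then coherent over $\Lambda BE_F/(\pi^2T)$ periods. Since $p$ is small, this requires temperatures far below $J$.

## VI. Attractive Bose-Fermi mixture

The parameters $r$ and $\Lambda$ depend only on $U_{bf}^2$. Equations (16) and (18) therefore also hold for $U_{bf}<0$, and only the sign of the boson modulation in Eq. (13) changes.

The signs in Eq. (13) can be compared with Ref. [7].

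- For repulsion and $n=0.6$, we have $\nu>0$. The total and spin densities should oscillate in phase, and the bosons in opposition.
- In the attractive case, 36 fermions contract to about half of 60 sites, so that locally $n\simeq1.2$ and $\nu<0$. The bosons and the total density should then be in phase, and the spin density in opposition.

Both patterns are the ones reported there. The comparison is only qualitative, since those simulations used $U=2t$ and $n_b=1/2$, outside our regime.

## VII. Conclusion and outlook

We have shown that bosons can change the critical exponents of the 1D FFLO state as well as its amplitudes. In a strongly attractive, weakly polarized gas coupled to a dense condensate, the approach to immiscibility gives $\Delta\propto r^{3/2}$ and $\eta\propto r^{1/2}$. The kinks become divergent peaks, and the $1/L$ decay of the modulations becomes an arbitrarily slow power law. This requires neither interchain tunneling nor unequal hopping rates.

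The regime treated here is asymptotic and involves low energy scales. We have not determined how far the divergent peaks extend toward moderate attraction and low boson filling. Matrix product state calculations could settle this by extracting $\Delta$ from Eq. (20) at low polarization.

## Appendix A

*Strong attraction.* Denote an empty site by $0$ and a pair by $d$, with $d^\dagger=c^\dagger_\uparrow c^\dagger_\downarrow$. At first order in $t$, the amplitude is $-t$ for $u0\leftrightarrow0u$ and $+t$ for $ud\leftrightarrow du$.

At second order, both $|d0\rangle$ and $|0d\rangle$ pass with amplitude $-t$ to the state created by $c^\dagger_{j\uparrow}c^\dagger_{j+1\downarrow}-c^\dagger_{j\downarrow}c^\dagger_{j+1\uparrow}$, which has energy $U$. Recombination on the same bond gives $-J\Pi$. Recombination with a neighboring $u$ gives the amplitude $+t^2/U$ between $|u\,z\rangle$ and $|z'u\rangle$, for $z,z'\in\{d0,0d\}$.

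Now multiply each basis state by $-1$ for every choice of a $u$ and a $d$ with the $u$ on the left. This reverses the sign of each process in which a $u$ passes one pair. The hopping becomes $-t$, the three-site term becomes $-(J/2)\Pi(T+T^\dagger)$, and $d^\dagger$ acquires the string in Eq. (6).

*Elimination of the bosons.* Write $b_j=\sqrt{n_b+\delta n_{jb}}\,e^{i\varphi_j}$. For $n_b\to\infty$ at fixed $\xi$ and $w=U_{bf}^2/U_b$, the boson Hamiltonian is quadratic:

$$
H_b=\sum_j\Big[\frac{U_b}2\delta n_{jb}^2+\frac t{4n_b}(\delta n_{jb}-\delta n_{j+1,b})^2+tn_b(\varphi_j-\varphi_{j+1})^2\Big].
$$

Its frequencies are $\omega_q\simeq(2t/\xi)|\sin(q/2)|$. For $\xi^2=t/U$ their typical value is $\omega\sim\sqrt{tU}$, and $w\lesssim2t$ for $r>0$. Both $\omega$ and the fluctuating potential $\sqrt{w\omega}$ are small compared with $U$, so the bosons are spectators in the expansion above.

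Completing the square in $\delta n_b$ gives Eq. (4) and the interaction

$$
-\frac w2\sum_q\frac{|(n-1)_q|^2}{1+2\xi^2(1-\cos q)}=\text{const}-w\xi^2\sum_j(n_j-1)(n_{j+1}-1)+O(w\xi^4).
$$

The on-site part is constant because $\sum_j(n_j-1)^2=L(1-p)$. Hence

$$
V=w\xi^2=\frac{t\,U_{bf}^2}{2U_b^2n_b},
$$

which is equivalent to $4V=(2-r)J$.

The shift of $\delta n_b$ attaches a phase $\phi_j\simeq(U_{bf}/U_b)(\varphi_j-\varphi_{j+1})$ to each fermion crossing bond $j$. In imaginary time $\tau$,

$$
\langle\phi_j^2\rangle=\frac{2V}{\pi t\xi}=O\big(\sqrt{t/U}\big),\qquad\int d\tau\,\langle\phi_j(\tau)\phi_k(0)\rangle=\delta_{jk}\frac V{t^2}.
$$

The first quantity gives a small rescaling of $t$ and $J$. The second generates the term $-(V/2t^2)\sum_jI_j^2$, where $I_j$ is the bond current. Now $I_j^2=t^2$ on any bond with exactly one excess fermion, and it vanishes otherwise. This term is therefore independent of the pseudospins. It amounts to a constant plus a contact interaction of order $J\ll t$ between excess fermions.

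Higher terms are smaller by factors $\xi$ or $\langle\phi^2\rangle$, up to logarithms. The shift also multiplies the pair operator by a boson phase, which adds $2V/(\pi t\xi)$ to $\eta$. All these corrections vanish as $t/U\to0$.

*Terms omitted from Eq. (10).* There are four kinds.

1. Real and squeezed coordinates differ by one site per excess fermion. This is a relative error $O(p)$.
2. The modulation has $\delta\sigma\sim p/r$. Anharmonic terms are therefore of relative order $p/r$, and gradient terms of relative order $p^2/r$.
3. Pseudospin excitations of energy $J$ shift the energy of an excess fermion by an amount of order $J^2\int dq/(tq^2+J)\sim J\sqrt{J/t}$. They change $g$ and the mass by a relative amount $O(\sqrt{J/t})$, as in doped $t$-$J$ chains [18].
4. Short-wavelength sound modes give a logarithmic self-energy of order $(\lambda c/t)\ln(1/p)$. Its momentum-independent part only shifts the chemical potential.

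A state with a finite shift $\delta\sigma$ over a large region does not compete. It costs an energy of order $Jr\,\delta\sigma^2$ per site, while the excess fermions gain at most of order $(J|\delta\sigma|)^{3/2}t^{-1/2}$. The gain matters only for $|\delta\sigma|\lesssim J/(tr^2)\ll1$, where Eq. (10) applies.

## Appendix B

*Classical ground state.* The solution is due to Belokolos and related exact work [11]. We include a short verification, which also fixes the constants. Set $t=1$ and $v=-\lambda\rho$. The functional to be minimized is

$$
\mathcal F[v]=\frac{\langle v^2\rangle}{2\lambda}+\mathcal E_p[v],\qquad\mathcal E_p[v]=\max_\mu\Big[\mu p-\int_{-\infty}^\mu\mathcal N(E)\,dE\Big],
$$

where $\mathcal N$ is the integrated density of states of $-\partial_x^2+v$. The mean of $v$ decouples, so we hold it fixed.

Let $v_0=-2\beta^2\,{\rm dn}^2(\beta x|\zeta)+\text{const}$. Its spectrum is $[e_1,e_2]\cup[e_3,\infty)$, with $e_2-e_1=(1-\zeta)\beta^2$ and $e_3-e_2=\zeta\beta^2$. Denote the complete elliptic integrals by $\mathbf K,\mathbf K',\mathbf E'$, and fix $\beta$ and $\zeta$ by

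$$
\beta=2\mathbf Kp=\frac{\lambda\mathbf K'}{2\pi}.\tag{B1}
$$

The first equality fills exactly the lowest band. The two together give the nome $e^{-\pi\mathbf K'/\mathbf K}=e^{-2/\Lambda}$.

In the upper half plane define

$$
\Phi(z)=-\frac{2i}\lambda\int_{e_3}^z\frac{(z'-z_*)\,dz'}{\sqrt{(z'-e_1)(z'-e_2)(z'-e_3)}},\qquad z_*=e_3-\beta^2\frac{\mathbf E'}{\mathbf K'},
$$

with the square root positive for $z'>e_3$. The choice of $z_*$ makes the integral over the first band vanish. Legendre's relation gives $\Phi(e_2)=2\pi\beta/(\lambda\mathbf K')=1$. On the real axis $\Phi$ therefore behaves as follows:

- For $E<e_1$, it is real and larger than 1.
- On the first band, ${\rm Re}\,\Phi=1$ and ${\rm Im}\,\Phi\le0$.
- In the gap, it is real and decreases from 1 to 0.
- On the upper band, ${\rm Re}\,\Phi=0$ and ${\rm Im}\,\Phi\le0$.

At infinity, $\Phi\simeq-4iz^{1/2}/\lambda$.

Let $v$ be any smooth periodic potential, of any period. Its quasimomentum $q(z)$ is analytic in the upper half plane. It has boundary values $\pi\mathcal N+i\gamma$, where $\gamma\ge0$ vanishes on the spectrum, and the expansion [19]

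$$
q(z)=z^{1/2}-\frac{\langle v\rangle}{2z^{1/2}}-\frac{\langle v^2\rangle}{8z^{3/2}}+o(|z|^{-3/2}).
$$

Let $\delta$ denote the difference between $v$ and $v_0$. Integrating $\Phi\,\delta q$ around the upper half plane and taking the real part gives

$$
\frac{\delta\langle v^2\rangle}{2\lambda}=\int\delta\mathcal N\,{\rm Re}\,\Phi\,dE+\frac1\pi\int_{\rm bands}\gamma\,|{\rm Im}\,\Phi|\,dE .
$$

For $v_0$, every $\mu\in[e_2,e_3]$ attains the maximum in $\mathcal E_p$. Hence $\delta\mathcal E_p\ge-\int_{-\infty}^\mu\delta\mathcal N\,dE$ for all such $\mu$. We average this inequality with the normalized weight $-\Phi'(\mu)$ and add it to the identity above:

$$
\delta\mathcal F\ge\int_{-\infty}^{e_1}\mathcal N\,(\Phi-1)\,dE+\frac1\pi\int_{\rm bands}\gamma\,|{\rm Im}\,\Phi|\,dE\ge0 .
$$

Equality forces $v$ to have the same spectrum as $v_0$, and a periodic potential with this spectrum is a translate of $v_0$ [20].

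Stationarity gives $m=\rho$. Equation (12) then follows from the Fourier series of ${\rm dn}^2$ with nome $e^{-2/\Lambda}$.

*Equation of state.* Let $F(p)$ be the minimum of $\mathcal F$, now also over the mean of $v$. The Hellmann-Feynman theorem gives $\partial_\lambda F=-\langle\rho^2\rangle/2=-p^2(1+W)/2$. Integrating from $\lambda=0$, with $s=2/\Lambda=4\pi^2p/\lambda$, we find

$$
F=\frac{\pi^2p^3}3\Big[1-24\sum_{l\ge1}\frac l{e^{2ls}-1}\Big]-\frac{\lambda p^2}2 .
$$

The bracket is the Eisenstein series $E_2(is/\pi)$, where $E_2(\tau)=1-24\sum_ld_le^{2\pi il\tau}$. The modular relation $E_2(ia)=6/(\pi a)-a^{-2}E_2(i/a)$ cancels the term $-\lambda p^2/2$ and leaves

$$
F=-\frac{\lambda^2p}{48}+\frac{\lambda^2p}2\sum_{l\ge1}d_l\,e^{-l\lambda/2p}.
$$

The first term is $p$ times the energy of one self-trapped fermion. Differentiating twice and using $\lambda/2p=\pi^2\Lambda$ gives $F''=\lambda B$, with $B$ as in Eq. (14).
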